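\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{On exact supersaturation for oddtown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,m)$ be the least number of pairs with odd intersection in a family of $m$ odd-sized subsets of an $n$ element set. By the oddtown theorem, $M(n,m)=0$ exactly when $m\le n$, and earlier exact results stop at $m=2n-4$. We determine $M(n,m)$, and the structure of all extremal families, for every $m\le 2^{n/2-20}$. This covers the whole sparse regime: the least proportion of odd pairs tends to $0$ if and only if $m=o(2^{n/2})$, and it tends to $1/2$ if and only if $m/2^{n/2}\to\infty$. When both $m$ and $2^{n-1}-m$ are much larger than $2^{n/2}$, we find the second-order term of $M(n,m)$, and for even $n$ we find the exact value for a positive proportion of all $m$. Finally, we determine the largest family of odd-sized sets in which each member has odd intersection with at most $\Delta$ others, for $\Delta$ up to order $2^{n/2}$. A theorem of Vu covers $\Delta=O(n)$.
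\end{abstract}

\section{Introduction}

Many questions in extremal set theory prescribe how the members of a family may intersect, and ask how large the family can be. Once the answer is known, one can take a larger family and count the pairs that are forced to break the rule. This is the \emph{supersaturation problem}. For its versions for the theorems of Sperner and of Erd\H{o}s, Ko and Rado, see~\cite{DGS1,DGS2} and the references there.

Here the rule concerns parity. Let $[n]=\{1,\ldots,n\}$, and call a family $\A\subset 2^{[n]}$ \emph{odd-sized} if all its members have odd size. Its \emph{odd pair number} $op(\A)$ counts the pairs of distinct members whose intersection has odd size. An odd-sized family with $op(\A)=0$ is an \emph{oddtown family}, and \emph{eventown families} are defined in the same way with even-sized sets. Their maximum sizes are $n$ and $2^{\lfloor n/2\rfloor}$ by the theorems of Berlekamp~\cite{Ber} and Graver~\cite{Gra}, which are basic examples of the linear algebra method~\cite{BF}.

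O'Neill~\cite{ON} posed the supersaturation problem for both towns. For progress on eventown, see~\cite{AC,WZZG,NHC,HZZ}. The oddtown problem asks for
\[
M(n,m)=\min\{op(\A):\ \A\subset 2^{[n]}\text{ is odd-sized and }|\A|=m\}.
\]
We call a family attaining this minimum \emph{extremal}. O'Neill proved that $M(n,n+1)=3$. He conjectured that $M(n,n+s)\ge 3s$ for $s\le n$, on the basis of the family formed by all singletons and $s$ triples. Wei, Zhao, Zhang and Ge disproved the conjecture.

\begin{theorem}[\cite{WZZG}]\label{thm:old}
If $1\le s\le n-4$, then $M(n,n+s)=s+2$.
\end{theorem}

They also gave asymptotic formulas for $\log m=o(n)$, and observed that the density $\varrho(n,m)=M(n,m)/\binom m2$ tends to $0$ for $m\le 2^{(1/2-\epsilon)n}$ and to $1/2$ for $m\ge 2^{(1/2+\epsilon)n}$. They left the following questions, which to our knowledge have remained open.

\begin{problem}[\cite{WZZG}]\label{prob}
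Find the exact value of $M(n,m)$ for $m>2n-4$. Describe the extremal families in Theorem~\ref{thm:old}. Determine the behavior of $\varrho(n,m)$ when $(\log m)/n\to 1/2$.
\end{problem}

Our main result gives the exact value and the extremal families for all $m$ up to a constant multiple of $2^{n/2}$. To state it, identify sets with vectors in $\F_2^n$, so that $x\cdot y$ is the parity of the intersection. An oddtown family is then an orthonormal set. A subspace $K$ is \emph{totally isotropic} if $K\subset K^\perp$. Let
\[
q=2^t,\qquad r=n-2t,\qquad m=qr+s,\qquad 1\le s\le q(r-4).
\]
These ranges of $m$ are consecutive as $t=0,1,2,\ldots$, since $qr+q(r-4)=2q(r-2)$. Two kinds of families of size $m$ will appear.
\begin{itemize}
\item \emph{Type I.} There are a totally isotropic subspace $K$ of dimension $t+1$ and an orthonormal set $e_1,\ldots,e_{r-2}$ in $K^\perp$ such that $\A$ is contained in the union of the cosets $e_i+K$.
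\item \emph{Type II.} There are a totally isotropic subspace $K$ of dimension $t$ and an orthonormal set $e_1,\ldots,e_r$ in $K^\perp$ such that $\A$ contains every coset $e_i+K$, and each of its other $s$ members lies in a coset $e_i+e_j+e_k+K$ with $i,j,k$ distinct.
\end{itemize}
Let $\kappa(m,k)$ be the number of edges in a disjoint union of $k$ cliques that have $m$ vertices in total and whose orders differ by at most one. Let $\nu(r)=r$ if $r\equiv0\pmod 4$, let $\nu(r)=r-1$ if $r\equiv 1\pmod 4$, and let $\nu(r)=r-2$ otherwise.

\begin{theorem}\label{thm:main}
Let $t\ge0$, $q=2^t$ and $r=n-2t\ge52$. If $m=qr+s$ with $1\le s\le q(r-4)$, then
\[
M(n,m)=\min\Big\{\kappa(m,r-2),\ \ r\binom q2+3qs+\kappa(s,\nu(r))\Big\}.
\]
Moreover, every extremal family is of type I or of type II.
\end{theorem}

The theorem applies to every $m$ with $n<m\le 2^{n/2-20}$. Indeed, such an $m$ exists only when $n\ge52$, and then the last admissible range ends at $100\cdot 2^{n/2-26}$ or $102\cdot 2^{n/2-26.5}$. The case $t=0$ has the value in Theorem~\ref{thm:old}. The first new value is $M(n,2n-3)=n+4$ for $n\ge 54$, where the second term is the smaller one. So O'Neill's triples, which lose for $t=0$, become optimal at the start of every later range.

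We next turn to larger families. The lower bounds below are eigenvalue bounds of the kind used in~\cite{AC,WZZG}. The point is that there are constructions which match them.

\begin{theorem}\label{thm:dense}
Let $N=2^{n-1}$ and $\bar m=\min\{m,N-m\}$.
\begin{itemize}
\item[(1)] Let $n\ge4$ be even, and put $L=\frac14(m^2-2m-2^{n/2-1}\bar m)$. Then $L\le M(n,m)\le L+2^{n-3}$, and $M(n,m)=L$ whenever $2^{n/2}\mid m$. If $n2^{n/2}\le\bar m\le 2^{n-2}-n2^{n/2}$, then $M(n,m)\le L+2^{n/2}$, and $M(n,m)=L$ whenever $8\mid m$.
\item[(2)] Let $n$ be odd and $\bar m\ge 2^{n/2}$. Then
\[
M(n,m)=\frac{m^2}{4}-\Big(1+O\big((2^{n/2}/\bar m)^{1/3}\big)\Big)\frac{m(N-m)}{4\sqrt N}.
\]
\end{itemize}
\end{theorem}

The two theorems together answer the last question in Problem~\ref{prob}.

\begin{corollary}\label{cor}
Let $2\le m=m(n)\le 2^{n-1}$ and $n\to\infty$. Then $\varrho(n,m)\to0$ if and only if $m=o(2^{n/2})$, and $\varrho(n,m)\to1/2$ if and only if $m/2^{n/2}\to\infty$. If $m=2^{cn+o(n)}$ with $0<c<1/2$, then $\varrho(n,m)=\frac{1+o(1)}{(1-2c)n}$.
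\end{corollary}

Our method also applies to an older problem. A \emph{$\Delta$-defect oddtown} is an odd-sized family in which each member has odd intersection with at most $\Delta$ others. Vu~\cite{Vu} proved that its maximum size is $(\Delta+1)(n-2\lceil\log(\Delta+1)\rceil)$ in a range $\Delta=O(n)$; see also~\cite{SV}. We solve the problem for exponentially large $\Delta$.

\begin{theorem}\label{thm:defect}
Let $q=2^t\le\Delta+1<2q$ and $r=n-2t\ge52$. The maximum size of a $\Delta$-defect oddtown on $[n]$ is $\max\{qr,\ (\Delta+1)(r-2)\}$.
\end{theorem}

In this range, therefore, Vu's formula holds exactly when $\Delta+1=q$ or $(\Delta+1-q)(r-2)\ge2q$.\footnote{For $\Delta=q\ge2$ this requires $n>2\Delta$. So the hypothesis printed as $n\ge\Delta/8$ in the arXiv version of~\cite[Theorem 4]{SV} appears to be a misprint.}

The main step in the proofs of Theorems~\ref{thm:main} and~\ref{thm:defect} is to find a totally isotropic subspace of dimension $t$ that is orthogonal to the entire family. We obtain it from a refinement of Tur\'an's theorem and a Fourier estimate. Passing to the quotient leaves a weighted problem in dimension $r$, which we solve by symmetrization.

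Section~\ref{sec:pre} collects notation and tools. Section~\ref{sec:exact} proves Theorems~\ref{thm:main} and~\ref{thm:defect}, and Section~\ref{sec:dense} proves Theorem~\ref{thm:dense} and Corollary~\ref{cor}. Section~\ref{sec:conc} lists what remains open.

\section{Preliminary}\label{sec:pre}

We write $[a,b]=\{a,a+1,\ldots,b\}$, and logarithms have base $2$. A \emph{nondegenerate space} is a finite vector space over $\F_2$ with a nondegenerate symmetric bilinear form $x\cdot y$. A vector $x$ is \emph{odd} if $x\cdot x=1$ and \emph{even} otherwise. A nondegenerate space is \emph{symplectic} if all its vectors are even. We use the following standard facts. A totally isotropic subspace of a nondegenerate space has at most half of its dimension. A symplectic space has even dimension and is determined by this dimension up to isometry. Each of its totally isotropic subspaces lies in one of exactly half the dimension.

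For a set $\A$ of odd vectors, the \emph{odd pair graph} $H(\A)$ joins distinct $x,y\in\A$ when $x\cdot y=1$. It has $op(\A)$ edges. For any vector $v$, put
\[
d_\A(v)=|\{x\in\A:x\cdot v=1\}|,\qquad T(\A)=\sum_{x\in\A}d_\A(x)=2\,op(\A)+|\A|.
\]
We omit the subscript when $\A$ is clear. A member $x$ of $\A$ counts itself, so $d(x)$ is the size of its closed neighborhood, and
\begin{equation}\label{eq:del}
T(\A)-T(\A\setminus\{x\})=2d_\A(x)-1 .
\end{equation}
Given orthonormal vectors $e_i$, we write $e_S=\sum_{i\in S}e_i$.

\begin{lemma}\label{lem:complete}
Let $e_1,\ldots,e_{r-1}$ be orthonormal vectors in a nondegenerate space $V$ of dimension $r+2t$, where $t\ge0$. Then $V=\langle e_1\rangle\perp\cdots\perp\langle e_r\rangle\perp U$ for an odd vector $e_r$ and a symplectic space $U$ of dimension $2t$. The odd vectors of $V$ are those of the form $e_S+u$ with $|S|$ odd and $u\in U$.
\end{lemma}
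\begin{proof}
The space $V'=\{e_1,\ldots,e_{r-1}\}^\perp$ is nondegenerate of dimension $2t+1$. The map $x\mapsto x\cdot x$ is linear on $V'$, so it equals $x\mapsto x\cdot e_r$ for some $e_r\in V'$. Thus $U=V'\cap e_r^\perp$ is the set of even vectors of $V'$. If $e_r$ were even, then $U/\langle e_r\rangle$ would be symplectic of dimension $2t+1$ or $2t-1$, according as $e_r=0$ or not. This is impossible. So $e_r$ is odd, and the assertions follow.
\end{proof}

\subsection{Fourier analysis}

Let $U$ be a symplectic space with $Q^2$ elements, and let $\Phi=((-1)^{u\cdot v})_{u,v\in U}$. Orthogonality of characters gives $\Phi^2=Q^2I$, so the symmetric matrix $\Phi$ has eigenvalues $\pm Q$. We write $\langle f,g\rangle$ for the usual inner product of real vectors.

Let $e_1,\ldots,e_k$ be orthonormal and orthogonal to $U$, and let $\B\subset\bigcup_{i}(e_i+U)$ have indicator vector $f$. Summing $(-1)^{x\cdot y}$ over $x,y\in\B$ gives
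\begin{equation}\label{eq:fourier}
|\B|^2-2T(\B)=\big\langle f,((J_k-2I_k)\otimes\Phi)f\big\rangle,
\end{equation}
where $J_k$ is the all-one matrix. The next lemma is a block version of the estimates in~\cite{AC,WZZG}.

\begin{lemma}\label{lem:fourier}
Suppose in addition that $d_\B(x)\le D$ for all $x\in\B$, where $D\ge 0$. Then $|\B|\le2D+Q$ if $k=1$, and $|\B|\le2D+(k-2)Q$ if $k\ge4$.
\end{lemma}
\begin{proof}
The matrix $J_k-2I_k$ has norm $1$ for $k=1$ and norm $k-2$ for $k\ge4$. Now use $T(\B)\le D|\B|$ and $\langle f,f\rangle=|\B|$ in~\eqref{eq:fourier}.
\end{proof}

\subsection{A refinement of Tur\'an's theorem}

We use Tur\'an's theorem in complementary form.

\begin{theorem}[\cite{Tur}]\label{thm:turan}
A graph on $m$ vertices with no independent set of size $k+1$ has at least $\kappa(m,k)$ edges. Equality holds only for the disjoint union of $k$ cliques whose orders differ by at most one.
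\end{theorem}

Put $\tau(m,k)=2\kappa(m,k)+m$. This is the least sum of squares of $k$ nonnegative integers with sum $m$. With $a=\lfloor m/k\rfloor$, we have
\begin{equation}\label{eq:tau}
\tau(m,k)=(2a+1)m-a(a+1)k,\qquad \tau(m,k)-\tau(m-1,k)=2\lceil m/k\rceil-1,
\end{equation}
and $m^2/k\le\tau(m,k)\le m\lceil m/k\rceil$. We need the independent set in Tur\'an's theorem to have small total degree. The usual greedy proof can be made to give this.

\begin{lemma}\label{lem:greedy}
Let $G$ be a graph on $m\ge k$ vertices, let $d(x)$ be the size of the closed neighborhood of $x$, and let $a=\lfloor m/k\rfloor$. Suppose that $\sum_xd(x)\le\tau(m,k)$ and that $G$ is not a disjoint union of $k$ cliques. Then $G$ has an independent set $I$ of size $k+1$ such that $d(x)\le2a+1$ for all $x\in I$ and $\sum_{x\in I}d(x)\le m+2a$.
\end{lemma}
\begin{proof}
Partition the vertices into sets $N_1,\ldots,N_l$ as follows. Among the vertices outside $N_1\cup\cdots\cup N_{j-1}$, choose $x_j$ with the least value of $d$, measured in $G$. Let $N_j$ consist of $x_j$ and its neighbors among these vertices. Put $d_j=d(x_j)$ and $n_j=|N_j|$. The vertices $x_j$ are independent, $n_j\le d_j$, the sequence $d_j$ is nondecreasing, and $d(y)\ge d_j$ for $y\in N_j$.

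First suppose that $l\le k$. Then
\[
\tau(m,k)\ge\sum_yd(y)\ge\sum_j n_jd_j\ge\sum_j n_j^2\ge\tau(m,k).
\]
Hence $l=k$, and $d(y)=n_j\in\{a,a+1\}$ for all $y\in N_j$. In particular, $N_j$ is the whole closed neighborhood of $x_j$. If every $N_j$ were a clique, $G$ would be their disjoint union. So some $N_j$ contains two nonadjacent vertices. Replacing $x_j$ by these two gives an independent set $I$ with $\sum_{x\in I}d(x)=m+n_j\le m+2a$.

Now suppose that $l>k$. We show that $I=\{x_1,\ldots,x_{k+1}\}$ works. Put $\delta=d_{k+1}$, $\lambda=2a+1$, $\Sigma=\sum_{j\le k}d_j$ and $n'=m-\sum_{j\le k}n_j\ge1$. Then
\[
\tau(m,k)\ge W:=\sum_{j\le k}n_jd_j+n'\delta .
\]
If $\delta\ge\lambda$, write
\[
W=\lambda m-\sum_{j\le k}n_j(\lambda-d_j)+n'(\delta-\lambda).
\]
Since $1\le n_j\le d_j$, we have $n_j(\lambda-d_j)\le a(a+1)$, with equality only if $n_j=d_j$. By~\eqref{eq:tau}, the inequality $W\le\tau(m,k)$ forces $\delta=\lambda$ and $n_j=d_j$ for all $j\le k$. Thus $\Sigma\le m-1$, as required.

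If $\delta\le 2a$, we use $n_j\le d_j\le\delta$ and $d_j^2\ge\lambda d_j-a(a+1)$ to get
\[
W=\delta m-\sum_{j\le k}n_j(\delta-d_j)\ge\delta(m-\Sigma)+\sum_{j\le k}d_j^2\ge\tau(m,k)+(\lambda-\delta)(\Sigma-m).
\]
Thus $\Sigma\le m$, and again $I$ works.
\end{proof}

\section{Exact supersaturation for oddtown}\label{sec:exact}

Throughout this section, $q=2^t$ and $r=n-2t\ge52$ unless stated otherwise. For $m=qr+s$ put
\[
F_1(s)=\tau(m,r-2),\qquad F_2(s)=q^2r+6qs+\tau(s,\nu(r)).
\]
The formula in Theorem~\ref{thm:main} says that the least value of $T(\A)$ is $\min\{F_1(s),F_2(s)\}$.

\subsection{The two constructions}

The largest oddtown family of triples on $r$ points has $\nu(r)$ members~\cite{Nagy}. We recall why. In such a family, sharing at least two points is an equivalence relation, and different classes use disjoint sets of points. Each class lies within four points or consists of triples through a fixed pair. So the number of points exceeds the number of triples by $0$ for four triples on four points, by $1$ for three triples on four points or for an unused point, and by $2$ for any other class. This gives the upper bound. It is attained by $\lfloor r/4\rfloor$ disjoint classes of the first kind, with one more triple if $r\equiv3\pmod4$.

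\begin{construction}\label{cons}
Let $\mathcal E_j$ be the family of all $2^j$ unions of the pairs $\{1,2\},\ldots,\{2j-1,2j\}$, and let $1\le s\le q(r-4)$.
\begin{itemize}
\item[(1)] Take $m$ sets $E\cup\{i\}$ with $E\in\mathcal E_{t+1}$ and $i\in[2t+3,n]$, using the elements $i$ as evenly as possible.
\item[(2)] Take all $qr$ sets $E\cup\{i\}$ with $E\in\mathcal E_t$ and $i\in[2t+1,n]$. Add $s$ sets $E\cup B$ with $E\in\mathcal E_t$, where $B$ runs as evenly as possible through an oddtown family of $\nu(r)$ triples in $[2t+1,n]$.
\end{itemize}
\end{construction}

The first construction appears in~\cite{Vu,WZZG}, and the second is a blow-up of the one in~\cite{ON}.

\begin{lemma}\label{lem:types}
A family of type I has $T(\A)\ge F_1(s)$, with equality if and only if it is spread as evenly as possible over its $r-2$ cosets. A family of type II has $T(\A)\ge F_2(s)$. Construction~\ref{cons} attains both bounds.
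\end{lemma}
\begin{proof}
In type I, the graph $H(\A)$ is a disjoint union of cliques, one for each coset. In type II, the cosets $e_i+K$ contribute $q^2r$ to $T(\A)$, and each of the other $s$ members has $3q$ neighbors in them. Those $s$ members span no independent set of size $\nu(r)+1$, so Theorem~\ref{thm:turan} bounds their own contribution below by $\tau(s,\nu(r))$. Both constructions give equality.
\end{proof}

It therefore suffices to prove that every extremal family is of type I or II.

We first compare the two values. Subtracting $q$ from each of $r-2$ parts gives
\[
F_1(s)=q^2r+2q^2+2qs+\tau(2q+s,r-2).
\]
Let $q\ge2$ and $1\le s\le q$. Then $\tau(2q+s,r-2)\le q^2+s$. Indeed, for $q=2$ all parts are $0$ or $1$, and for $q\ge4$ all parts are at most $q/4$. Hence
\begin{equation}\label{eq:upper}
F_1(s)\le q^2r+3q^2+2qs+s,\qquad F_2(s)\le q^2r+7qs\qquad(q\ge2,\ 1\le s\le q).
\end{equation}
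It follows that $F_1(q)\le F_2(q)$, and this also holds for $q=1$, when both values are $r+7$. By~\eqref{eq:tau}, each increment of $F_1$ is less than $4q$, while each increment of $F_2$ exceeds $6q$. Let $s_0$ be the least positive integer with $F_1(s_0)\le F_2(s_0)$. Then $s_0\le q$, and $F_1(s)\le F_2(s)$ for all $s\ge s_0$.

The next two lemmas hold in any nondegenerate space and need no lower bound on $r$.

\begin{lemma}\label{lem:cliques}
Let $\A$ be a set of more than $q(r-2)$ odd vectors in dimension $r+2t$. If $H(\A)$ is a disjoint union of $r-2$ cliques, then $\A$ is of type I.
\end{lemma}
\begin{proof}
Choose $e_i$ in the $i$th clique. For $x$ in this clique, $x+e_i$ is orthogonal to all of $\A$. These vectors therefore span a totally isotropic subspace $K$ of $\{e_1,\ldots,e_{r-2}\}^\perp$, so $\dim K\le t+1$. Equality holds because $|\A|\le(r-2)|K|$.
\end{proof}

The inequality in the following lemma is from~\cite{ON,WZZG}. We include a proof because we need the case of equality.

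\begin{lemma}\label{lem:small}
Let $\A$ consist of $r+i$ odd vectors in dimension $r$, where $i\ge1$. Then $op(\A)\ge i+2$. If $i=1$ and $op(\A)=3$, then $\A$ is of type I or II with $t=0$.
\end{lemma}
\begin{proof}
At most half of all vectors are odd, so $r\ge3$. Let $i=1$. If $\A$ contains no $r-1$ orthonormal vectors, then Theorem~\ref{thm:turan} gives $op(\A)\ge3$, and equality implies type I by Lemma~\ref{lem:cliques}. Otherwise, complete $e_1,\ldots,e_{r-1}\in\A$ to an orthonormal basis by Lemma~\ref{lem:complete}. Every odd vector outside the basis is $e_S$ with $|S|\ge3$. If $e_r\notin\A$, two such vectors belong to $\A$, and $op(\A)\ge4$. If $e_r\in\A$, then $op(\A)=|S|\ge3$ for the remaining member $e_S$, and equality gives type II. For $i>1$, delete a vertex that is not isolated and use induction.
\end{proof}

We now show that the two types are preserved under small changes. In both types, counting dimensions shows that $K^\perp$ is spanned by $K$ and the vectors $e_i$. Also, a vector outside $K^\perp$ is orthogonal to exactly half of every coset of $K$.

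\begin{lemma}\label{lem:add}
Let $y$ be an odd vector lying in none of the cosets $e_i+K$.
\begin{itemize}
\item[(1)] If $\B$ is obtained from an extremal family of type I by deleting at most one member, then $d_\B(y)\ge2q$.
\item[(2)] In type II, the vector $y$ has at least $3q$ neighbors in $\bigcup_i(e_i+K)$. It has at least $5q$ unless $y\in e_S+K$ with $|S|=3$.
\end{itemize}
\end{lemma}
\begin{proof}
In (1), if $y\notin K^\perp$, then $d_\B(y)\ge|\B|-q(r-2)\ge2q$. If $y\in K^\perp$, then $y\in e_S+K$ with $|S|\ge3$. The extremal family has at least $q$ members in each coset by Lemma~\ref{lem:types}, so $d_\B(y)\ge3q-1\ge2q$. In (2), the number of neighbors is $qr/2$ if $y\notin K^\perp$, and it is $q|S|$ if $y\in e_S+K$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $1\le s\le q$, and let $\B\cup\{x\}$ and $\B\cup\{y\}$ be distinct extremal families of size $m$. If the first is of type I or II, then so is the second.
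\end{lemma}
\begin{proof}
Both families are extremal, so $d_\B(x)=d_\B(y)$. In type I we have $d_\B(x)<2q$, so $y$ lies in a coset $e_i+K$ by Lemma~\ref{lem:add}(1).

In type II, Lemma~\ref{lem:add}(2) gives $d_\B(y)\ge3q-1$. If $x$ lay in a coset $e_i+K$, we would have $d_\B(x)\le q-1+s<3q-1$. So $\B$ contains all these cosets, and $d_\B(x)\le3q+s-1<5q$. By Lemma~\ref{lem:add}(2), we have $y\in e_S+K$ with $|S|=3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first treat families that are orthogonal to a large totally isotropic subspace. The proof starts with a symmetrization in the manner of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:quotient}
Let $t\ge1$ and $1\le s\le q$, and let $\A$ be an extremal family of size $qr+s$. If $\A\subset K^\perp$ for a totally isotropic subspace $K$ of dimension $t$, then $\A$ is of type I or II.
\end{lemma}
\begin{proof}
The quotient $K^\perp/K$ is a nondegenerate space of dimension $r$. For a coset $X$ in it, put $w(X)=|\A\cap X|$. Then
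\[
T(\A)=\sum_{X\cdot Y=1}w(X)w(Y),
\]
and $d$ has a constant value $d(X)$ on $X$. Call $X$ \emph{full} if $w(X)=q$, and \emph{partial} if $0<w(X)<q$. Let $X$ and $Y$ be distinct partial cosets. Replacing $h$ members in $X$ by $h$ new vectors in $Y$ changes $T$ by
\begin{equation}\label{eq:move}
2h(d(Y)-d(X))\quad\text{if }X\cdot Y=1,\qquad 2h(d(Y)-d(X))+2h^2\quad\text{if }X\cdot Y=0.
\end{equation}
If $X\cdot Y=1$, extremality forces $d(X)=d(Y)$. We can then move members one at a time, through extremal families, until $X$ is empty or $Y$ is full. This lowers the number of partial cosets. By Lemma~\ref{lem:swap}, we may therefore assume that the set $\mathcal P$ of partial cosets is orthonormal.

Let $\mathcal F$ be the set of full cosets. Write $|\mathcal F|=r-j$, $e=op(\mathcal F)$ and $E=T(\A)-q^2r$. By Lemma~\ref{lem:types} and~\eqref{eq:upper},
\begin{equation}\label{eq:E}
E\le3q^2+2qs+s\qquad\text{and}\qquad E\le7qs.
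\end{equation}
If $\mathcal P$ is empty, then $s=q$ and $|\mathcal F|=r+1$. Lemma~\ref{lem:small} gives $E\ge7q^2$, contrary to the first inequality in~\eqref{eq:E}. So $\mathcal P$ is nonempty. The partial cosets contain $jq+s$ members in total, which implies $j\ge0$ and $|\mathcal P|\ge j+1$.

All partial cosets have the same number $\delta$ of neighbors in $\mathcal F$. Indeed, if $X$ had more than $Y$, then
\[
d(X)-d(Y)\ge q+w(X)-w(Y)\ge2,
\]
and~\eqref{eq:move} with $h=1$ would contradict extremality. Put $\Pi=\sum_{X\in\mathcal P}w(X)^2\ge jq+s$. Then
\begin{equation}\label{eq:count}
E=q^2\big(2e+(2\delta-1)j\big)+2\delta qs+\Pi .
\end{equation}
Applying Lemma~\ref{lem:small} to $\mathcal F$ together with $j+1$ partial cosets gives
\begin{equation}\label{eq:three}
e+\delta(j+1)\ge3.
\end{equation}
We distinguish four cases.

\emph{Case $\delta=0$.} Write $|\mathcal P|=j+i$ with $i\ge1$. The $r-j$ full cosets lie in the nondegenerate space $\mathcal P^\perp$ of dimension $r-j-i$, so $e\ge i+2$ by Lemma~\ref{lem:small}. From $w^2\ge2qw-q^2$ we get $\Pi\ge2q(jq+s)-q^2(j+i)$. Now~\eqref{eq:count} gives $E\ge(i+4)q^2+2qs$, contrary to~\eqref{eq:E}.

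\emph{Case $\delta=1$.} Here $e+j\ge2$ by~\eqref{eq:three}, and $E\ge(2e+j)q^2+2qs+jq+s$. This contradicts~\eqref{eq:E} if $2e+j\ge4$. It also does so if $2e+j=3$, because then $j\ge1$. Hence $e=0$ and $j=2$. So $\mathcal F=\{X_1,\ldots,X_{r-2}\}$ is orthonormal, and each partial coset is $X_i+Z$ for some $i$ and some nonzero even vector $Z$ in the nondegenerate plane $\mathcal F^\perp$.

Suppose that two partial cosets $X_i+Z$ and $X_{i'}+Z'$ have $Z\ne Z'$. Then $Z$ and $Z'$ span the plane, so $Z\cdot Z'=1$. Since $\mathcal P$ is orthonormal, $i=i'$. Comparing any other partial coset with one of these two shows that it also has index $i$. Thus $|\mathcal P|\le3$, and $\Pi\ge(2q+s)^2/3>q^2+s$, contrary to~\eqref{eq:E}. So the same $Z$ occurs throughout, and $\A$ is of type I with respect to the subspace $K\cup Z$.

\emph{Case $\delta=2$.} Here $e+j\ge1$ by~\eqref{eq:three}, so $E\ge2q^2+4qs+s$. The first inequality in~\eqref{eq:E} gives $2s\le q$. Then $E\ge8qs$, contrary to the second.

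\emph{Case $\delta\ge3$.} Unless $e=j=0$ and $\delta=3$, equation~\eqref{eq:count} again gives $E\ge8qs$. Hence $\mathcal F$ is an orthonormal basis of $K^\perp/K$, and each partial coset is a sum of three basis vectors. So $\A$ is of type II.
\end{proof}

The subspace required in Lemma~\ref{lem:quotient} comes from the following statement, whose proof is postponed to the next subsection.

\begin{lemma}\label{lem:structure}
Let $t\ge1$, $D=3.02q+1$ and $b=2.12q$. Let $\A\subset2^{[n]}$ be an odd-sized family of size $m>qr$ with $d(x)\le D$ for all $x\in\A$. Suppose that $\A$ contains orthonormal vectors $e_1,\ldots,e_{r-1}$ such that
\[
d(e_i)\le b+1\quad(1\le i\le r-1),\qquad\sum_{i=1}^{r-1}d(e_i)\le m+b.
\]
Then there are a totally isotropic subspace $K$ of dimension $t$ and a vector $e_r$ such that $\A\subset K^\perp$ and $e_1,\ldots,e_r$ is an orthonormal set in $K^\perp$.
\end{lemma}

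\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$ and use induction on $m$. Let $\A$ be an extremal family of size $m=qr+s$. By Lemma~\ref{lem:types}, we have $T(\A)\le\min\{F_1(s),F_2(s)\}$, and we only need to show that $\A$ is of type I or II.

First suppose that $s\le s_0$. If $t=0$, then $s=1$ and Lemma~\ref{lem:small} applies. Let $t\ge1$. By induction, every odd-sized family of size $m-1$ has $T\ge F_2(s-1)$. This includes the case $s=1$: then $m-1$ ends the preceding range, where the minimum is $\tau(qr,r)=F_2(0)$. For each $x\in\A$, equations~\eqref{eq:del} and~\eqref{eq:tau} give
\[
2d(x)-1\le F_2(s)-F_2(s-1)=6q+2\lceil s/\nu(r)\rceil-1 .
\]
Since $s\le q$ and $\nu(r)\ge50$, we obtain $d(x)\le3.02q+1$.

If $H(\A)$ is a disjoint union of $r-2$ cliques, we are done by Lemma~\ref{lem:cliques}. Otherwise, apply Lemma~\ref{lem:greedy} with $k=r-2$. Here $a\le q(r+1)/(r-2)\le1.06q$, so the resulting independent set satisfies the hypotheses of Lemma~\ref{lem:structure}. That lemma and Lemma~\ref{lem:quotient} show that $\A$ is of type I or II.

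Now suppose that $s>s_0$. Put $c=\lceil m/(r-2)\rceil\le2q$. Choose $x\in\A$ with $d(x)$ largest, and let $\B=\A\setminus\{x\}$. Since $m>n$, we have $d(x)\ge2$. By induction, $T(\B)\ge F_1(s-1)$. If $d(x)\le c-1$, then
\[
T(\B)\le(m-2)d(x)+1<(m-1)(c-1)\le\frac{(m-1)^2}{r-2}\le F_1(s-1),
\]
a contradiction. So $d(x)\ge c$, and
\[
F_1(s)\ge T(\A)=T(\B)+2d(x)-1\ge F_1(s-1)+2c-1=F_1(s).
\]
Equality holds throughout. Hence $\B$ is extremal and $d_\B(x)=c-1<2q$. By induction $\B$ is of type I or II, and Lemma~\ref{lem:add}(2) excludes type II. By Lemma~\ref{lem:add}(1), the vector $x$ lies in one of the cosets of $\B$. So $\A$ is of type I.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}

Take $e_r$ and $U$ from Lemma~\ref{lem:complete}, so that $|U|=q^2$. Put $\A_i=\A\cap(e_i+U)$ for $i\in[r]$, and let $\rho$ be the number of members of $\A$ outside these sets. We first show that the sets $\A_i$ contain most of $\A$.

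\begin{claim}\label{cl:most}
We have $|\A_r|\le2D+q$ and $\rho\le2D+q+b$.
\end{claim}
\begin{proof}
The first bound is Lemma~\ref{lem:fourier} with $k=1$. A member of $\A_i$ with $i<r$ is counted once in $\sum_{i<r}d(e_i)$. A member $e_S+u$ with $|S|\ge3$ is counted at least twice. Thus
\[
m+b\ge(m-|\A_r|-\rho)+2\rho,
\]
which gives the second bound.
\end{proof}

Let $Y$ be the set of $u\in U$ such that $e_i+u\in\A$ for some $i<r$.

\begin{claim}\label{cl:iso}
Any two vectors of $Y$ are orthogonal.
\end{claim}
\begin{proof}
Suppose that $x=e_i+u$ and $x'=e_j+v$ belong to $\A$, where $i,j<r$ and $u\cdot v=1$. We allow $i=j$. The space $U'=U\cap\{u,v\}^\perp$ is symplectic with $(q/2)^2$ elements. From $\A_1\cup\cdots\cup\A_r$, delete $\A_i$, $\A_j$ and all neighbors of $x$ and $x'$. Call the remaining family $\B$.

We have $|\A_i|\le d(e_i)\le b+1$. The vectors $x$ and $e_i$ are distinct members of $\A_i$ counted by $d(x)$, so $x$ has at most $D-2$ neighbors outside $\A_i$. The same statements hold for $\A_j$ and $x'$. Hence at most $2b+2D-2$ members were deleted.

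A member $e_l+z$ of $\B$ has $l\notin\{i,j\}$ and is orthogonal to $x$ and $x'$. Therefore $z\in U'$. So $\B$ lies in at most $r-1$ of the cosets $e_l+U'$, and Lemma~\ref{lem:fourier} gives $|\B|\le2D+(r-3)q/2$. With Claim~\ref{cl:most} we obtain
\[
qr+1\le m\le(2D+q+b)+(2b+2D-2)+2D+(r-3)q/2 .
\]
Since $q\ge2$, this implies
\[
(r+1)q/2\le6D+3b-3=24.48q+3<26q,
\]
which is false for $r\ge52$.
\end{proof}

By Claim~\ref{cl:iso}, the set $Y$ lies in a totally isotropic subspace $K\subset U$ of dimension $t$. Then $e_1,\ldots,e_r\in K^\perp$, and $\A_i\subset e_i+K$ for $i<r$. Suppose that some $x\in\A$ is not in $K^\perp$. It is orthogonal to exactly $q/2$ vectors of each coset $e_i+K$. By Claim~\ref{cl:most},
\[
d(x)\ge(m-|\A_r|-\rho)-(r-1)q/2>(r+1)q/2-4D-2q-b .
\]
The right-hand side exceeds $D$, because $5D+2q+b=19.22q+5<22q$. This contradiction shows that $\A\subset K^\perp$, and Lemma~\ref{lem:structure} is proved.

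\subsection{Proof of Theorem~\ref{thm:defect}}

The first $qr$ sets in Construction~\ref{cons}(2) form a $\Delta$-defect oddtown. So does the family of all $E\cup\{i\}$, where $i\in[2t+3,n]$ and $E$ ranges over $\Delta+1$ members of $\mathcal E_{t+1}$. This gives the lower bound. For $t=0$ the upper bound is the oddtown theorem, so let $t\ge1$.

Suppose that a $\Delta$-defect oddtown $\A$ has size $m>\max\{qr,(\Delta+1)(r-2)\}$. No $r-2$ closed neighborhoods cover $\A$, so we can greedily choose orthonormal members $e_1,\ldots,e_{r-1}$. Every member has $d(x)\le\Delta+1<2q$, and $\sum_{i<r}d(e_i)<m+2q$. Hence Lemma~\ref{lem:structure} applies and gives $K$ and $e_r$.

Let $w_i=|\A\cap(e_i+K)|\le q$ and $\rho=m-\sum_iw_i>0$. The set $I=\{i:w_i>0\}$ has size $r-2+c$ with $c\in\{1,2\}$. For $i\in I$ we have $d(e_i)\le\Delta+1$, since $d$ is constant on cosets of $K$. Each of the $\rho$ remaining members lies in a coset $e_S+K$ with $|S\cap I|\ge c+1$. Therefore
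\[
(r-2+c)(\Delta+1)\ge\sum_{i\in I}d(e_i)\ge m+c\rho,
\]
and so $\rho<\Delta+1$. If $x$ is one of these $\rho$ members, then
\[
\Delta+1\ge d(x)\ge(c+1)q-\sum_{i\in I}(q-w_i)=3q+(m-qr)-\rho>3q-(\Delta+1).
\]
Thus $\Delta+1>3q/2$. On the other hand, $(r-2)(\Delta+1)<m\le qr+\rho<qr+\Delta+1$. These two inequalities give $3(r-3)<2r$, a contradiction. This proves Theorem~\ref{thm:defect}.

\section{Supersaturation for large families}\label{sec:dense}

Apply Lemma~\ref{lem:complete} with $r=1$ for odd $n$ and with $r=2$ for even $n$. The odd vectors then form the coset $e_1+U$ in the first case, and the two cosets $e_1+U$ and $e_2+U$ in the second. Write $|U|=Q^2$, and let $f_i$ be the indicator of $\{u\in U:e_i+u\in\A\}$. By~\eqref{eq:fourier}, an odd-sized family of size $m$ satisfies
\begin{equation}\label{eq:dense}
4\,op(\A)=m^2-2m+\langle g,\Phi g\rangle,\qquad
g=\begin{cases}f_1,&n\text{ odd},\\ f_1-f_2,&n\text{ even}.\end{cases}
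\end{equation}
We will make $g$ close to an eigenvector of $\Phi$ with eigenvalue $-Q$. Note that the matrix $\Phi$ of an orthogonal sum is the tensor product of the matrices of the summands.

\subsection{Even $n$}

Here $Q=2^{n/2-1}$ and $N=2Q^2$. The building blocks below are analogues of the Walsh wave packets~\cite{Thi}.

\begin{lemma}\label{lem:tiles}
Let $n\ge4$ be even. There is a function $g:U\to\{0,\pm1\}$ with $\Phi g=-Qg$ and with support of size $\sigma$ in each of the following cases:
\begin{itemize}
\item[(1)] $2^{n/2}\mid\sigma$ and $0\le\sigma\le2^{n-2}$;
\item[(2)] $8\mid\sigma$ and $n2^{n/2}\le\sigma\le2^{n-2}-n2^{n/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $l=n/2-2$ and $R=2^l$. Write $U=U_1\perp U_2$, where $\dim U_1=2$ and $U_2=\F_2^l\times\F_2^l$ has the form $x\cdot y'+x'\cdot y$. On $U_1$, the function equal to $-1$ at $0$ and to $1$ elsewhere has eigenvalue $-2$. It is therefore enough to find $h:U_2\to\{0,\pm1\}$ with eigenvalue $R$ and support of size $\sigma/4$, and to take the tensor product.

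A \emph{tile} is a set $\theta=(a+Z)\times(b+Z^\perp)$, where $Z$ is a subspace of $\F_2^l$. It has $R$ elements. Let $\phi_\theta(x,y)$ be $(-1)^{x\cdot y}$ on $\theta$ and zero elsewhere. Then
\[
(\Phi\phi_\theta)(x',y')=(-1)^{x'\cdot y'}\sum_{(x,y)\in\theta}(-1)^{(x+x')\cdot(y+y')}=R\,\phi_\theta(x',y').
\]
Indeed, the sum over $y$ vanishes unless $x'\in a+Z$, and then the sum over $x$ vanishes unless $y'\in b+Z^\perp$. Summing $\phi_\theta$ over $j$ tiles of the form $\{a\}\times\F_2^l$ gives support $jR$ for $0\le j\le R$. This proves (1).

For (2), identify $\F_2^l$ with $[0,R-1]$ by binary expansion, so that dyadic intervals are cosets of subspaces. Let $0\le c<R$. Partition each of $[0,c-1]$ and $[c,R-1]$ into at most $l$ dyadic intervals. For each such interval $a+Z$, split $(a+Z)\times\F_2^l$ into the tiles $(a+Z)\times(b+Z^\perp)$. Exactly one of them meets the tile $\theta_0=\F_2^l\times\{0\}$. We have now partitioned $U_2$ into $R$ tiles, at most $2l$ of which meet $\theta_0$.

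For $l\le j\le R-2l$, we can choose $j$ of these tiles whose union meets $\theta_0$ exactly in $[0,c-1]\times\{0\}$. Let $h$ be the sum of their functions $\phi_\theta$, minus $\phi_{\theta_0}$. It takes values in $\{0,\pm1\}$, and its support has size $(j+1)R-2c$. Every even integer between $(l+1)R$ and $(R-2l+1)R$ has this form. Since $4R=2^{n/2}$, this includes $\sigma/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(1)]
The function $g=f_1-f_2$ satisfies $\langle g,g\rangle\le\bar m$. So~\eqref{eq:dense} gives $M(n,m)\ge L$.

Conversely, take $g$ from Lemma~\ref{lem:tiles} with $\sigma\le\bar m$. Put $e_1+u$ in $\A$ when $g(u)=1$, and $e_2+u$ when $g(u)=-1$. For $\lfloor(m-\sigma)/2\rfloor$ points $u$ outside the support, add both $e_1+u$ and $e_2+u$. If $m-\sigma$ is odd, add $e_1+u$ for one further point. There are enough points because $m+\sigma\le2Q^2$. The pairs leave $f_1-f_2$ unchanged. The last vector raises $\langle g,\Phi g\rangle$ by exactly $1$, since $\Phi g$ vanishes outside the support of $g$. Hence $op(\A)=L$ if $\sigma=\bar m$, and in general
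\[
4(op(\A)-L)\le Q(\bar m-\sigma)+1 .
\]
All assertions follow by rounding $\bar m$ down to a multiple of $2^{n/2}$ or of $8$.
\end{proof}

\subsection{Odd $n$}

Here $N=Q^2$, and $g$ must take values in $\{0,1\}$. We combine elliptic quadrics with the members of a spread. These are standard examples of the two kinds of intriguing sets in a symplectic polar space~\cite{BKLP}.

\begin{lemma}\label{lem:ovoids}
Let $n$ be odd and let $m=CQ\le N/2$ with $C\ge64$. Some $m$-subset of $U$ has an indicator $f$ with
\[
\langle f,\Phi f\rangle\le-\big(1-O(C^{-1/3})\big)Qm(1-m/N).
\]
\end{lemma}
\begin{proof}
Choose a power of two $P$ with $C^{1/3}/2<P\le C^{1/3}$, and put $R=Q/P^2$. Then $R\ge P\ge4$. Write $U=U_1\perp U_2$, where $U_1=\F_P\times\F_P\times\F_{P^2}$ and $U_2=\F_R\times\F_R$ carry the symplectic forms
\[
\mathrm{Tr}(ab'+a'b+z\bar z'+\bar zz')\qquad\text{and}\qquad\mathrm{Tr}(ab'+a'b).
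\]
Here $\bar z=z^P$, and the traces map $\F_P$ and $\F_R$, respectively, to $\F_2$. For $\lambda\in\F_P$ and $\mu\in\F_R$, put
\[
O_\lambda=\{(a,\lambda a+z\bar z/a,z):a\ne0,\ z\in\F_{P^2}\},\qquad L_\mu=\{(a,\mu a):a\ne0\}.
\]
Let $[\,\cdot\,]$ equal $1$ for a true statement and $0$ for a false one, and let $\psi=(-1)^{\mathrm{Tr}}$. At a point $(a',b',z')\in O_{\lambda'}$, the substitution $w=z/a+z'/a'$ gives
\[
(\Phi1_{O_\lambda})(a',b',z')=\sum_{a\ne0}\psi\big((\lambda+\lambda')aa'\big)\sum_{w\in\F_{P^2}}\psi(aa'w\bar w)=P-P^2[\lambda=\lambda'].
\]
The inner sum equals $-P$, because $w\bar w$ takes each nonzero value in $\F_P$ exactly $P+1$ times. More simply, $\Phi1_{L_\mu}$ equals $R[\mu=\mu']-1$ on $L_{\mu'}$.

The $PR$ blocks $O_\lambda\times L_\mu$ are disjoint, and each has size $\beta=(P-1)P^2(R-1)\le PQ$. Together they contain $N(1-1/P)(1-1/R)\ge N/2$ points. For blocks $B=O_\lambda\times L_\mu$ and $B'=O_{\lambda'}\times L_{\mu'}$,
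\[
\langle1_{B'},\Phi1_B\rangle=\beta\big(P-P^2[\lambda=\lambda']\big)\big(R[\mu=\mu']-1\big).
\]
For $B'=B$ this is $-\beta\gamma$, where $\gamma=(P^2-P)(R-1)$. The sum over all $B'$ is zero. Let $f_0$ be the indicator of the union of $l=\lfloor m/\beta\rfloor$ distinct blocks chosen uniformly at random. Then
\[
\mathbb E\langle f_0,\Phi f_0\rangle=-l\beta\gamma\Big(1-\frac{l-1}{PR-1}\Big)\le-\big(1-O(1/P)\big)Qm(1-m/N).
\]
Here we used $l\beta=m(1-O(1/P))$, $\gamma=Q(1-O(1/P))$ and $l/(PR)\le m/N+O(1/P)$.

Fix a choice that is at least as good as the expectation, and add fewer than $\beta$ points to reach size $m$. This changes the quadratic form by at most $Q(2\sqrt{m\beta}+\beta)$. Since $\beta/m\le P/C\le P^{-2}$, the change is $O(Qm/P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(2)]
The claimed error term has order $Q\bar m(Q/\bar m)^{1/3}$, so we may ignore terms of size $O(N)$, including $2m$ in~\eqref{eq:dense}. The function $\Phi\mathbf 1$ equals $N$ at $0$ and vanishes elsewhere. Hence replacing an indicator $f$ by $\mathbf 1-f$ changes $\langle f,\Phi f\rangle$ by $\pm N$, and we may assume $m\le N/2$.

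Let $\alpha=m/N$ and $h=f-\alpha\mathbf 1$. Then $\langle h,h\rangle=m(1-\alpha)$, and
\[
\langle f,\Phi f\rangle=\langle h,\Phi h\rangle+2\alpha Nf(0)-\alpha^2N\ge-Qm(1-\alpha)-N .
\]
Since $Qm(1-\alpha)=m(N-m)/\sqrt N$, this gives the lower bound. The upper bound follows from Lemma~\ref{lem:ovoids} if $m\ge64Q$, and from $\langle f,\Phi f\rangle\le Qm$ otherwise.
\end{proof}

\subsection{The density threshold}

\begin{proof}[Proof of Corollary~\ref{cor}]
Averaging over subfamilies shows that $\varrho(n,m)$ is nondecreasing in $m$, and it vanishes for $m\le n$. In the range of Theorem~\ref{thm:main}, both $F_1(s)$ and $F_2(s)$ are at least $\tau(m,r)$. Hence
\[
\frac{m/r-1}{m-1}\le\varrho(n,m)\le\frac{m}{(r-2)(m-1)},\qquad\text{while}\qquad \frac{m}{2^{n/2}}=\Theta(r2^{-r/2}).
\]
So $m=o(2^{n/2})$ gives $r\to\infty$ and $\varrho\to0$, and $m=2^{cn+o(n)}$ gives $r=(1-2c+o(1))n$ and the stated formula. If $m\ge\epsilon2^{n/2}$ for a fixed $\epsilon\in(0,2^{-20})$, compare with the size $\lfloor\epsilon2^{n/2}\rfloor$. Its parameter $r$ is bounded, so $\varrho$ stays away from zero.

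For a large constant $C$, Theorem~\ref{thm:dense} gives $\varrho(n,\lceil C2^{n/2}\rceil)=\frac12-\Theta(1/C)$ for all large $n$. Also $\varrho(n,2^{n-1})\to\frac12$. The assertion about the limit $1/2$ follows by monotonicity.
\end{proof}

\begin{remark}\label{rem}
Theorem~\ref{thm:main} also determines $M(n,m)$ for the largest sizes. Let $\mathcal O$ be the family of all odd-sized sets other than $[n]$, and let $N'=|\mathcal O|$. The graph $H(\mathcal O)$ is regular of degree $N'-2^{n-2}-1$. For odd $n$, the set $[n]$ is adjacent to every other odd-sized set, so for $m\le N'$ some extremal family avoids it. Taking complements inside $\mathcal O$ gives
\[
M(n,N'-m)=M(n,m)+(N'-2^{n-2}-1)(N'/2-m).
\]
\end{remark}

\section{Conclusion}\label{sec:conc}

We determined the minimum odd pair number of an odd-sized family, with the structure of all extremal families, for every size up to $2^{n/2-20}$. We located the density threshold at $2^{n/2}$, found the second-order term above it, and solved the defect problem up to defects of order $2^{n/2}$. The following questions are not settled here.
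\begin{itemize}
\item We did not optimize the condition $r\ge52$. What is the least $r$ for which the formula in Theorem~\ref{thm:main} holds for all $t$?
\item For $m=c2^{n/2}$ with a constant $c>2^{-20}$, we know that the density stays away from $0$ and $1/2$. Its limit along each parity of $n$ is not known for general $c$. The same gap occurs at the complementary sizes in Remark~\ref{rem}.
\item For even $n$, it would be interesting to extend the exact result in Theorem~\ref{thm:dense} to the other residues modulo $8$. For odd $n$, the graph $H(\mathcal O)$ is the collinearity graph of the symplectic polar space $W(n-2,2)$. An exact answer for all $m$ would therefore decide for which $j$ this space has a $j$-ovoid; see~\cite{BKLP,FWX} for that problem.
\item Our description of the extremal families is linear-algebraic. We have not sorted them into classes under permutations of $[n]$.
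\item Sudakov and Vieira~\cite{SV} studied defect oddtowns modulo an odd prime. Is there an analogue of Lemma~\ref{lem:structure} in that setting?
\end{itemize}

\end{document}
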